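\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Fbf}{\mathbf{F}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\Zbf}{\mathbf{Z}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
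\newcommand{\Z}{\mathrm{Z}}

\title{The size of stabilizers in transcendental counterexamples to the Hasse principle for homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be any number field, $p$ any prime, and $\delta$ the largest degree of a $p$-adic completion of $k$. We construct a homogeneous space of $\SL_n$ over $k$ with a Brauer--Manin obstruction to the Hasse principle, with no nonconstant unramified algebraic Brauer class, and with geometric stabilizers of nilpotency class $2$ and order dividing $p^{\delta+10}$. This is optimal up to a factor $p^9$: we prove that no $p$-group of order at most $p^{\delta}$ can occur. The earlier examples with $p$-group stabilizers, due to Linh, require $\mu_p\subseteq k$, and the logarithm of their order is quadratic in $[k:\Qbf]$. We also show that the growth with $\delta$ is a feature of nilpotent groups, since a single solvable group of order $27648$ gives such an example over every number field.
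\end{abstract}

{\em 2020 Mathematics subject classifications (MSC).} 11R34, 11S25, 14G12, 20C15.

\tableofcontents

\section{Introduction}

\subsection{Context}

Let $X$ be a smooth geometrically integral variety over a number field $k$. We write $\Br_{\nr}(X)$ for its unramified Brauer group, $\Br_{\nr,1}(X)$ for the subgroup of classes that vanish over $\bar k$, and $\Br_0(X)$ for the image of $\Br(k)$. By global reciprocity, a rational point is orthogonal to every class under the Brauer--Manin pairing
\[
\Br_{\nr}(X)\times\prod_v X(k_v)\longrightarrow\Qbf/\Zbf,\qquad (\Acal,(P_v))\longmapsto\sum_v\inv_v\Acal(P_v).
\]
Colliot-Th\'el\`ene conjectured that a rationally connected variety has a rational point as soon as some family of local points is orthogonal to $\Br_{\nr}(X)$ \cite[Conjecture~14.1.2]{CTS}. For homogeneous spaces of $\SL_n$ with connected or commutative stabilizers, this is a theorem of Borovoi \cite{Bor}, and the algebraic classes suffice. For finite stabilizers, it was proved by Harpaz and Wittenberg in the supersolvable case \cite[Th\'eor\`eme~B]{HW}, and by Demeio in the solvable case \cite[Theorem~1.1]{Dem}.

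With finite stabilizers, the algebraic classes no longer suffice. Demarche, Lucchini Arteche and Neftin showed this for weak approximation \cite{DLAN}, and Nguyen Manh Linh recently did so for the Hasse principle \cite{Linh}. Let us call a homogeneous space $X$ of some $\SL_n$ over $k$ a {\em purely transcendental counterexample} if
\begin{enumerate}
\item $\Br_{\nr,1}(X)=\Br_0(X)$;
\item $X(k_v)\neq\varnothing$ for every place $v$;
\item no family of local points is orthogonal to $\Br_{\nr}(X)$, so that $X(k)=\varnothing$.
\end{enumerate}
For finite solvable stabilizers, Demeio's theorem shows that the last condition is equivalent to $X(k)=\varnothing$. Our proofs do not use this equivalence.

When $k$ contains the $p$-th roots of unity, \cite[Theorem~1]{Linh} provides a purely transcendental counterexample whose stabilizer is a $p$-group of class $2$. The smallest group given by that construction has order
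\[
p^{([k:\Qbf]+4)^2-2}.
\]
Linh and Wang then adapted the construction to perfect stabilizers \cite[\S4.2]{LW}. It is natural to ask whether the roots of unity are needed, and how fast the stabilizer has to grow with $k$. We answer both questions. The relevant invariant turns out to be
\[
\delta_p(k):=\max_{v\mid p}\,[k_v:\Qbf_p].
\]

\begin{thm}\label{thm:Upper}
Let $k$ be a number field and $p$ a prime. There exists a purely transcendental counterexample $X$ over $k$, with $\Br_{\nr}(X)/\Br_0(X)\cong\Zbf/p$, whose geometric stabilizer has nilpotency class $2$ and order
\[
p^{\delta_p(k)+9}\quad\text{if $p$ is odd},\qquad 2^{\delta_2(k)+10}\quad\text{if } p=2.
\]
\end{thm}

\begin{thm}\label{thm:Lower}
Let $X$ be a purely transcendental counterexample over a number field $k$, with finite nilpotent geometric stabilizer $F$. Then $p^{\delta_p(k)+1}$ divides $|F|$ for some prime $p$.
\end{thm}

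No assumption is made in Theorem~\ref{thm:Lower} on the nilpotency class or on the outer Galois action. Thus, if $p^{m(k,p)}$ is the least order of a $p$-group that occurs over $k$, then
\[
\delta_p(k)+1\le m(k,p)\le\delta_p(k)+10
\]
for all $k$ and $p$. We do not determine the exact value within this interval. For $k=\Qbf$ and $p=2$, Theorem~\ref{thm:Upper} lowers the order from $2^{23}$ to $2^{11}$.

By Theorem~\ref{thm:Lower}, no finite list of nilpotent groups can serve for all number fields. Solvable groups behave differently.

\begin{thm}\label{thm:Uniform}
For each prime $p$ there is a finite solvable group $G_p$ with the following property. Over every number field, $G_p$ is the geometric stabilizer of a purely transcendental counterexample $X^+$ with $\Br_{\nr}(X^+)/\Br_0(X^+)\cong\Zbf/p$. One can take $G_2$ of order $2^{10}\cdot3^3=27648$.
\end{thm}

\subsection{Organization of the manuscript}

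The examples are built in Section~\ref{sec:Construction}. We keep two ideas from earlier work. The first, due to Borovoi and Kunyavskii \cite{BK}, is to encode cup-product equations in a stabilizer of class $2$. The second, from \cite{Linh}, is to arrange that these equations determine all the local invariants of one further cup-product, in a way that violates reciprocity. Our equations are
\[
a\cup x=0,\qquad a\cup y=0,\qquad x\cup y+a\cup w=\beta,
\]
with $a,x\in\H^1(k,\Fbf_p)$ and $y,w\in\H^1(k,\mu_p)$. They correspond to a group of order $p^7$ of the kind studied in \cite[\S5]{Bog}, and they force $x\cup y=0$ at almost all places.

The difficulty lies at the places above $p$, where $\H^1(k_v,\Fbf_p)$ is large. In \cite{Linh} it is overcome with matrices whose size exceeds the dimension of this space, which is the source of the quadratic exponent. We instead impose {\em linear} equations on $a$ and $x$, through a unipotent Galois action on the stabilizer. Each of them costs only a factor $p$, and $\delta_p(k)+2$ of them force $x=0$ above $p$. For Theorem~\ref{thm:Uniform}, most of these equations are replaced by a single cup-product equation with coefficients of order prime to $p$, which forces $x$ to be unramified above $p$ whatever the local degree. The Brauer groups of both families are computed in Section~\ref{sec:Obstruction}.

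Theorem~\ref{thm:Lower} is proved in Section~\ref{sec:Lower}. We show that, for a small stabilizer, the $p$-primary Brauer classes can be given arbitrary values by moving one $p$-adic point. Linh and Wang proved a statement of this kind for a constant $p$-group, over a $p$-adic field of sufficiently large degree with sufficiently many roots of unity, using Demu\v{s}kin's presentation \cite[\S3.1]{LW}. We need arbitrary Galois actions, arbitrary $p$-adic fields and a nearly sharp threshold, so we count local points with characters instead. The counting estimate is modelled on the Frobenius--Mednykh formula and on its variants for local fields \cite{Yam} and for sections of bundles over surfaces \cite{Tur}. Our use of it is in the spirit of Gallagher's work on products of commutators \cite{Gal}.

\section{Construction of the counterexamples}\label{sec:Construction}

For a field $K$ of characteristic zero, put $\Gamma_K:=\Gal(\bar K/K)$. For a finite group $G$, write $G'$ for its derived subgroup and $\widehat G:=\Hom(G,\bar K^\times)$. Sections of extensions of profinite groups are understood to be continuous homomorphisms.

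Let $X$ be a homogeneous space of $\SL_n$ over a number field $k$, with finite geometric stabilizer $F$. Its \'etale fundamental group is an extension
\begin{equation}\label{eq:Pi}
1\longrightarrow F\longrightarrow\Pi\longrightarrow\Gamma_k\longrightarrow1.
\end{equation}
For a field $K\supseteq k$, let $\Pi_K$ be its pullback to $\Gamma_K$. We use the following known facts.
\begin{itemize}
\item[(F1)] Every extension \eqref{eq:Pi} with $F$ finite arises from some $n$ and some $X$ \cite[Corollaire~3.3]{DLA}.
\item[(F2)] A point $P\in X(K)$ defines a section $s_P$ of $\Pi_K$, up to $F$-conjugacy, and every section arises in this way. Indeed, a section descends the universal cover of $X_{\bar K}$ to an $\SL_n$-torsor over $K$, which has a $K$-point. See also \cite[\S9]{PS}.
\item[(F3)] One has $\Br(X_K)=\H^2(\Pi_K,\bar K^\times)$ and $\Acal(P)=s_P^*\Acal$ \cite[Propositions~3.2 and~3.4]{LA}.
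\item[(F4)] The group $\Br_{\nr}(X_{\bar k})$ is the subgroup $\B_0(F)\subseteq\H^2(F,\bar k^\times)$ of classes vanishing on all abelian subgroups of $F$ \cite{Bog}.
\item[(F5)] A class in $\Br(X)$ is unramified if and only if it vanishes on $X(k_v)$ for almost all $v$. Necessity follows by spreading out a smooth compactification, and sufficiency is \cite[Th\'eor\`eme~2.1.1]{Har}.
\end{itemize}
We also use Tate's local duality and Euler characteristic formula \cite[Theorems~7.2.6 and~7.3.1]{NSW}. For a finite extension $K/\Qbf_p$ and a finite $\Gamma_K$-module $M$ with $p$-primary part $M\{p\}$, they say that $\H^i(K,M)$ is dual to $\H^{2-i}(K,\widehat M)$ under cup-product, and that
\begin{equation}\label{eq:Euler}
|\H^1(K,M)|=|\H^0(K,M)|\cdot|\H^2(K,M)|\cdot|M\{p\}|^{[K:\Qbf_p]}.
\end{equation}
In particular, the dual spaces $\H^1(k_v,\Fbf_p)$ and $\H^1(k_v,\mu_p)=k_v^\times/k_v^{\times p}$ have dimension at most $[k_v:\Qbf_p]+2$ if $v\mid p$. If $v\nmid p$, their dimension is $2$ when $v$ is finite and $\mu_p\subseteq k_v$, and at most $1$ otherwise.

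\subsection{The data}\label{subsec:Data}

Fix a number field $k$, a prime $p$, an integer $r\ge2$, and two distinct finite places $v_1,v_2$ not dividing $p$. Let $\beta\in\H^2(k,\mu_p)\subseteq\Br(k)$ have invariant $1/p$ at $v_1$, $-1/p$ at $v_2$, and $0$ elsewhere. Choose $\alpha_i,\alpha_i'\in k^\times$, for $1\le i\le r$, as follows.
\begin{itemize}
\item[(C1)] At $v=v_1$, the $\alpha_i$ generate $k_v^\times/k_v^{\times p}$ and the $\alpha_i'$ are $p$-th powers.
\item[(C2)] At $v=v_2$ and at each $v\mid p$, the $\alpha_i$ are $p$-th powers and $\alpha_1'$ is a uniformizer. Moreover, the $\alpha_i'$ generate $k_v^\times/k_v^{\times p}$ if this space has dimension at most $r$.
\item[(C3)] The $2r$ elements $\alpha_i,\alpha_i'$ are linearly independent in $k^\times/{\pm k^{\times p}}$.
\end{itemize}
This is possible by weak approximation. To obtain (C3), one prescribes that the matrix of valuations at $2r$ further places be the identity. If $p$ is odd, put $I:=\{1,\dots,r\}$. If $p=2$, put $I:=\{0,\dots,r\}$ and $(\alpha_0,\alpha_0'):=(-1,1)$.

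We write $\mu_p$ additively. Let $\kappa_i,\kappa_i'\colon\Gamma_k\to\mu_p$ be Kummer cocycles of $\alpha_i,\alpha_i'$. Define a Galois module $U$ with underlying group $\mu_p^I\times\Fbf_p^2\times\mu_p^2$ by
\[
\sigma\cdot\bigl((t_i),a,x,y,w\bigr):=\bigl((\sigma t_i+a\kappa_i(\sigma)+x\kappa_i'(\sigma)),\,a,\,x,\,\sigma y,\,\sigma w\bigr).
\]
Put $Z:=\Fbf_p\times\mu_p\times\mu_p$, and consider the equivariant bilinear map
\[
\phi\colon U\times U\longrightarrow Z,\qquad\phi(u,\tilde u):=(a\tilde x,\ a\tilde y,\ x\tilde y+a\tilde w).
\]
The projection $\ubf\colon U\rtimes\Gamma_k\to U$ is a $1$-cocycle. Let $\Pi$ be the extension of $U\rtimes\Gamma_k$ by $Z$ with class
\begin{equation}\label{eq:Class}
\phi_*(\ubf\cup\ubf)-(0,0,\beta)\in\H^2(U\rtimes\Gamma_k,Z),
\end{equation}
and let $X$ be a homogeneous space attached to $\Pi\to\Gamma_k$ by (F1). Its geometric stabilizer is $F=Z\times U$, with multiplication
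\[
(z,u)(\tilde z,\tilde u)=(z+\tilde z+\phi(u,\tilde u),\,u+\tilde u).
\]
Choose a generator of $\mu_p$, and let $e_i$ ($i\in I$), $e_a,e_x,e_y,e_w$ be the resulting basis of $U$. The commutator map $\bigwedge^2U\to Z$ is given by
\begin{equation}\label{eq:Commutators}
e_a\wedge e_x\mapsto(1,0,0),\quad e_a\wedge e_y\mapsto(0,1,0),\quad e_x\wedge e_y\mapsto(0,0,1),\quad e_a\wedge e_w\mapsto(0,0,1),
\end{equation}
and kills the other basis wedges. Hence $F'=Z$ and $F^{\ab}=U$. The group $F$ has class $2$ and order $p^{7+|I|}$, and its isomorphism type depends only on $p$ and $r$.

Let $\mathbf x$ and $\mathbf y$ be the $x$- and $y$-coordinates of $\ubf$, regarded as cocycles on $\Pi$. By (F3), their cup-product in $\H^2(\Pi,\mu_p)$ defines a class
\[
\Acal:=\mathbf x\cup\mathbf y\in\Br(X).
\]

\begin{lemm}\label{lemm:System}
Let $K\supseteq k$ be a field. The classes $u_P:=s_P^*\ubf$, for $P\in X(K)$, are exactly the $u\in\H^1(K,U)$ with $\phi_*(u\cup u)=(0,0,\beta)$. Their images $(a,x,y,w)$ in $\H^1(K,\Fbf_p)^2\times\H^1(K,\mu_p)^2$ are exactly the solutions of
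\begin{gather}
a\cup x=0,\qquad a\cup y=0,\qquad x\cup y+a\cup w=\beta,\label{eq:Quadratic}\\
a\cup\alpha_i+x\cup\alpha_i'=0\qquad(i\in I).\label{eq:Linear}
\end{gather}
Moreover, $\Acal(P)=x\cup y$.
\end{lemm}
\begin{proof}
A cocycle $u$ is a section of $U\rtimes\Gamma_K$, and it lifts to $\Pi_K$ if and only if it pulls \eqref{eq:Class} back to zero. With (F2), this gives the first claim. The resulting condition depends only on $(a,x,y,w)$, and it reads \eqref{eq:Quadratic}. The connecting map of
\[
0\longrightarrow\mu_p^I\longrightarrow U\longrightarrow\Fbf_p^2\times\mu_p^2\longrightarrow0
\]
sends $(a,x,y,w)$ to $(\kappa_i\cup a+\kappa_i'\cup x)_i$. So a quadruple lifts to $\H^1(K,U)$ if and only if \eqref{eq:Linear} holds. The last claim follows from (F3).
\end{proof}

\subsection{Existence of local points}

\begin{lemm}\label{lemm:Local}
For every place $v$, the system \eqref{eq:Quadratic}--\eqref{eq:Linear} has a solution over $k_v$, which can be chosen with $x=0$ if $v\neq v_1$. In particular, $X(k_v)\neq\varnothing$.
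\end{lemm}
\begin{proof}
If $v\neq v_1,v_2$, take the zero solution. If $v=v_1$, take $a=w=0$ and choose $x,y$ with $x\cup y=\beta$ by local duality. Then \eqref{eq:Linear} holds because every $\alpha_i'$ is a $p$-th power. If $v=v_2$, take $x=y=0$, let $a$ be a nonzero unramified character, and choose $w$ with $a\cup w=\beta$. Then \eqref{eq:Linear} holds because every $\alpha_i$ is either a $p$-th power or the unit $-1$.
\end{proof}

\subsection{Absence of rational points}

\begin{lemm}\label{lemm:Evaluation}
Let $(a,x,y,w)$ be a solution of \eqref{eq:Quadratic}--\eqref{eq:Linear} over $k_v$. If $v\mid p$, assume that $r\ge\delta_p(k)+2$ or that $x$ is unramified. Then
\[
\inv_v(x\cup y)=\begin{cases}1/p&\text{if }v=v_1,\\0&\text{otherwise.}\end{cases}
\]
\end{lemm}
\begin{proof}
If $v=v_1$, then \eqref{eq:Linear} and (C1) show that $a$ is orthogonal to $k_v^\times$. Hence $a=0$ and $x\cup y=\beta$.

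If $v=v_2$ or $v\mid p$, then \eqref{eq:Linear} and (C2) give $x\cup\alpha_i'=0$ for $1\le i\le r$. Either the $\alpha_i'$ generate $k_v^\times/k_v^{\times p}$, or $x$ is unramified and orthogonal to the uniformizer $\alpha_1'$. In both cases $x=0$.

At the remaining places $\beta$ vanishes. If $a=0$, the third equation of \eqref{eq:Quadratic} gives $x\cup y=0$. If $a\neq0$, it suffices by the second equation to show that $x\in\Fbf_pa$. This is clear if $\H^1(k_v,\Fbf_p)$ has dimension $1$. Otherwise $\mu_p\subseteq k_v$, and $\H^1(k_v,\Fbf_p)$ is a plane on which the cup-product is nondegenerate. We have $a\cup a=0$: this is automatic for odd $p$, and for $p=2$ it follows from $a\cup a=a\cup(-1)$ and from \eqref{eq:Linear} with $i=0$. The orthogonal of $a$ is therefore $\Fbf_pa$, and it contains $x$ by the first equation of \eqref{eq:Quadratic}.
\end{proof}

\begin{prop}\label{prop:X}
Take $r=\delta_p(k)+2$. Then $\Acal\in\Br_{\nr}(X)$, and $\sum_v\inv_v\Acal(P_v)=1/p$ for every family $(P_v)$ of local points. In particular, $X(k)=\varnothing$.
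\end{prop}
\begin{proof}
Lemmas~\ref{lemm:System} and~\ref{lemm:Evaluation} give the value of $\Acal$ at every local point. It is zero for $v\neq v_1$, so $\Acal$ is unramified by (F5).
\end{proof}

\subsection{A stabilizer independent of the field}\label{subsec:Uniform}

In this subsection we take $r=2$. Fix a prime $\ell\neq p$ and a nonzero finite $\Fbf_\ell[\Zbf/p]$-module $V$ with no nonzero invariants, for instance the augmentation ideal. Let $\Pi$ act on $V$ through the homomorphism $\mathbf x\colon\Pi\to\Zbf/p$, and give $\widehat V=\Hom(V,\mu_\ell)$ the induced action. Choose $\beta^+\in\H^2(k,\mu_\ell)$ with invariant $1/\ell$ at every $v\mid p$, and invariant $0$ at all other places except possibly $v_2$.

The projections $\mathbf b,\mathbf b'$ from $(V\oplus\widehat V)\rtimes\Pi$ to $V$ and $\widehat V$ are $1$-cocycles. Let $\Pi^+$ be the extension of $(V\oplus\widehat V)\rtimes\Pi$ by $\mu_\ell$ with class $\mathbf b\cup\mathbf b'-\beta^+$, and let $X^+$ be a homogeneous space attached to $\Pi^+\to\Gamma_k$. Its geometric stabilizer is
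\[
G_p:=W\rtimes F,
\]
where $W=\mu_\ell\times V\times\widehat V$ is the Heisenberg group of the evaluation pairing. This solvable group does not depend on $k$. Since $W'=\mu_\ell$ and $V\oplus\widehat V$ has no nonzero $F$-coinvariants, we have $G_p^{\ab}=U$. For $p=2$, take $\ell=3$ and $V=\Fbf_3$ with the sign action. Then $|G_2|=3^3\cdot2^{10}$.

We inflate $\ubf$ and $\Acal$ to $\Pi^+$ without changing notation.

\begin{prop}\label{prop:Xplus}
The space $X^+$ has points in all completions of $k$. One has $\Acal\in\Br_{\nr}(X^+)$, and $\sum_v\inv_v\Acal(P_v)=1/p$ for every family $(P_v)$ of local points of $X^+$.
\end{prop}
\begin{proof}
A section $s$ of $\Pi_{k_v}$ makes $V$ and $\widehat V$ into $\Gamma_{k_v}$-modules, the action on $V$ being through $x=s^*\mathbf x$. It lifts to $\Pi^+_{k_v}$ if and only if
\begin{equation}\label{eq:Extra}
b\cup b'=\beta^+|_{k_v}\qquad\text{for some }b\in\H^1(k_v,V),\ b'\in\H^1(k_v,\widehat V).
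\end{equation}
Thus every section lifts if $\beta^+|_{k_v}=0$. If $v\mid p$ or $v=v_2$, Lemma~\ref{lemm:Local} provides a section with $x=0$. Then $V$ is a trivial module, so $\H^1(k_v,V)\neq0$ and \eqref{eq:Extra} holds by local duality. This proves the first assertion.

Now let $v\mid p$, and let $s$ be a section for which $x$ is ramified. The inertia group surjects onto $\Zbf/p$ and acts trivially on $\mu_\ell$, so it has no nonzero invariants in $V$ or in $\widehat V$. Hence $\H^0(k_v,V)=\H^2(k_v,V)=0$, and $\H^1(k_v,V)=0$ by \eqref{eq:Euler}. As $\beta^+|_{k_v}\neq0$, condition \eqref{eq:Extra} fails. So $x$ is unramified at every point of $X^+(k_v)$. Lemma~\ref{lemm:Evaluation} therefore applies to all local points of $X^+$, and we conclude as in Proposition~\ref{prop:X}.
\end{proof}

\section{Transcendence of the obstruction}\label{sec:Obstruction}

In this section, $Y$ is either the space $X$ of Proposition~\ref{prop:X} or the space $X^+$.

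\subsection{The algebraic Brauer group}

The Galois action on $U$ could create unramified algebraic classes. Condition (C3) is there to exclude them.

\begin{prop}\label{prop:Algebraic}
One has $\Br_{\nr,1}(Y)=\Br_0(Y)$.
\end{prop}
\begin{proof}
The stabilizer of $Y$ has abelianization $U$. By (F3) and the Hochschild--Serre spectral sequence, the group of algebraic classes modulo $\Br_0(Y)$ embeds in $\H^1(k,\widehat U)$. For $\xi\in\H^1(k,\widehat U)$, the class $\xi\cup\ubf$ is algebraic and maps to $\pm\xi$. It is therefore enough to show that $\xi=0$ whenever $\xi\cup\ubf$ is unramified.

For almost all $v$, the class $\beta$ vanishes at $v$, and so does $\beta^+$ when $Y=X^+$. By (F5), Lemma~\ref{lemm:System} and \eqref{eq:Extra}, we then have, for almost all $v$,
\begin{equation}\label{eq:Test}
\xi\cup u=0\qquad\text{for all }u\in\H^1(k_v,U)\text{ with }\phi_*(u\cup u)=0.
\end{equation}

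Let $U_0\cong\mu_p^I\times\mu_p^2$ be the submodule of $U$ defined by $a=x=0$. As $\phi$ vanishes on $U_0\times U_0$, \eqref{eq:Test} and local duality show that the image of $\xi$ in $\H^1(k,\widehat{U_0})$ vanishes at almost all places. The module $\widehat{U_0}$ is constant, so this image is zero by Chebotarev's theorem. By the exact sequence
\[
0\longrightarrow\mu_p^2\longrightarrow\widehat U\longrightarrow\widehat{U_0}\longrightarrow0,
\]
the class $\xi$ comes from a pair $(\gamma,\gamma')\in(k^\times/k^{\times p})^2$, and $\xi\cup u=\gamma\cup a+\gamma'\cup x$. From now on we write $k^\times/k^{\times p}$ additively. The connecting map sends the coordinate $t_i\in\H^0(k,\widehat{U_0})$ to $\pm(\alpha_i,\alpha_i')$. So we may change $(\gamma,\gamma')$ by any combination of these pairs without changing $\xi$.

We claim that, for $(\lambda,\lambda')\in\{(1,0),(0,1),(1,1)\}$,
\begin{equation}\label{eq:Span}
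\lambda\gamma+\lambda'\gamma'\in D:=\langle\lambda\alpha_i+\lambda'\alpha_i' : i\in I\rangle.
\end{equation}
Let $v$ split completely in $L:=k(\mu_p,D^{1/p})$, and let $c\in\H^1(k_v,\Fbf_p)$. The quadruple $(\lambda c,\lambda'c,0,0)$ satisfies \eqref{eq:Linear}, so it lifts to some $u\in\H^1(k_v,U)$. We have $\phi_*(u\cup u)=(\lambda\lambda'\,c\cup c,0,0)$. This vanishes if $p$ is odd or $\lambda=0$. It also vanishes if $p=2$ and $\lambda=1$, since $D$ then contains the class of $-1$. By \eqref{eq:Test} and local duality, $\lambda\gamma+\lambda'\gamma'$ is a $p$-th power in $k_v$ for almost all such $v$. By Chebotarev's theorem, it is a $p$-th power in $L$. Since $[k(\mu_p):k]$ is prime to $p$, Kummer theory gives \eqref{eq:Span}.

The case $(1,0)$ of \eqref{eq:Span} allows us to assume $\gamma=0$. The other two cases then give
\[
\gamma'=\sum_{i=1}^r m_i\alpha_i'=\sum_{i\in I}n_i(\alpha_i+\alpha_i')
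\]
with $m_i,n_i\in\Fbf_p$. By (C3), $m_i=n_i=0$ for $1\le i\le r$. Hence $\gamma'=0$ and $\xi=0$.
\end{proof}

\subsection{The full unramified Brauer group}

\begin{lemm}\label{lemm:B0}
The group $\Br_{\nr}(Y_{\bar k})$ has order at most $p$.
\end{lemm}
\begin{proof}
Let $G$ be a group of prime power order with $G'$ central and $G^{\ab}$ elementary abelian. By \cite[Lemma~5.1]{Bog}, $\B_0(G)$ is dual to the quotient of $\Ker(\bigwedge^2G^{\ab}\to G')$ by the subgroup generated by its decomposable elements. For $G=F$, \eqref{eq:Commutators} shows that this quotient is generated by $e_x\wedge e_y-e_a\wedge e_w$. So $|\B_0(F)|\le p$.

For $G=W$, take dual bases $(f_i)$ of $V$ and $(f_i')$ of $\widehat V$. The kernel is generated by the basis wedges other than the $f_i\wedge f_i'$, together with the $(f_i+f_j)\wedge(f_i'-f_j')$. So $\B_0(W)=0$. Restriction to Sylow subgroups embeds $\B_0(G_p)$ in $\B_0(F)\times\B_0(W)$, and the lemma follows from (F4).
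\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Upper} and~\ref{thm:Uniform}]
By Lemma~\ref{lemm:Local} and Propositions~\ref{prop:X}, \ref{prop:Xplus} and~\ref{prop:Algebraic}, the space $Y$ is a purely transcendental counterexample. The quotient $\Br_{\nr}(Y)/\Br_0(Y)$ embeds in $\Br_{\nr}(Y_{\bar k})$. It contains the class of $\Acal$, which has order $p$ because it obstructs the Hasse principle. By Lemma~\ref{lemm:B0}, this quotient is $\Zbf/p$. The stabilizers were described in Subsections~\ref{subsec:Data} and~\ref{subsec:Uniform}.
\end{proof}

\section{The lower bound}\label{sec:Lower}

Let $K$ be a finite extension of $\Qbf_p$ of degree $d$, and put $\Gamma:=\Gamma_K$. For $c\in\Br(K)$, put $\ebf(c):=\exp(2\pi i\inv_Kc)$. For a finite $p$-primary $\Gamma$-module $M$, formula \eqref{eq:Euler} gives the numbers of $1$-coboundaries and $1$-cocycles:
\begin{equation}\label{eq:Cocycles}
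|\B^1(\Gamma,M)|=\frac{|M|}{|\H^0(\Gamma,M)|},\qquad|\Z^1(\Gamma,M)|=|M|^{d+1}\,|\H^2(\Gamma,M)|.
\end{equation}
We refer to \cite[Chapter~6]{Isa} for the character theory used below.

\subsection{Counting sections}

Consider an extension of profinite groups
\[
1\longrightarrow E\longrightarrow\Ecal\longrightarrow\Gamma\longrightarrow1,
\]
where $E$ is a finite $p$-group. Characters take their values in $\bar K$, on which $\Ecal$ acts through $\Gamma$. If $N\subseteq E$ is normal in $\Ecal$, then $\Ecal$ acts on the characters of $N$ by $({}^g\chi)(h)=g\bigl(\chi(g^{-1}hg)\bigr)$. We call a character {\em invariant} if it is fixed by this action.

Let $\psi\in\widehat N$ be invariant. It identifies $N/\Ker\psi$ equivariantly with a group of roots of unity. If $s$ is a section of $\Ecal/N\to\Gamma$, the pullback of the extension $\Ecal/\Ker\psi\to\Ecal/N$ along $s$ thus defines a class $o_\psi(s)\in\Br(K)$. Put
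\[
\Sigma(\Ecal,N,\psi):=[E:N]^{-d-1}\sum_s\ebf(o_\psi(s)),
\]
where the sum is over all sections. It is finite because $\Gamma$ is topologically finitely generated. When $N=E$ there is only one section, and we write $o_\psi$ for the corresponding class. Finally, let $\Irr(\Ecal\mid\psi)$ be the set of invariant irreducible characters of $E$ lying above $\psi$.

\begin{lemm}\label{lemm:Sum}
One has
\[
\Biggl|\Sigma(\Ecal,N,\psi)-\sum_{\substack{\chi\in\Irr(\Ecal\mid\psi)\\ \chi(1)=1}}\ebf(o_\chi)\Biggr|\le\sum_{\substack{\chi\in\Irr(\Ecal\mid\psi)\\ \chi(1)>1}}\chi(1)^{-d}.
\]
\end{lemm}
\begin{proof}
We argue by induction on $[E:N]$, the case $E=N$ being trivial. After dividing by $\Ker\psi$, we may assume that $\psi$ is injective. Then $N$ is central in $E$.

\medskip
{\em Case 1: there is an abelian subgroup $A$, normal in $\Ecal$, with $N\subsetneq A\subseteq E$.} Fix a section $\bar s$ of $\Ecal/A$. It makes $A$ a $\Gamma$-module, and the pullback of $\Ecal$ defines a class $c\in\H^2(\Gamma,A)$. Let $\Theta$ be the set of $\theta\in\H^0(\Gamma,\widehat A)$ that extend $\psi$. We claim that
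\begin{equation}\label{eq:Fibre}
\sum_{s\text{ lifting }\bar s}\ebf(o_\psi(s))=[A:N]^{d+1}\sum_{\theta\in\Theta}\ebf(\theta_*c).
\end{equation}
Lifts $s$ of $\bar s$ to $\Ecal/N$ exist if and only if $c$ vanishes in $\H^2(\Gamma,A/N)$, and they then form a torsor under $\Z^1(\Gamma,A/N)$. The pullback of $\Ecal$ along $s$ has a class in $\H^2(\Gamma,N)$ that maps to $c$. Changing $s$ by a cocycle changes this class by the image of the cocycle under the connecting map. So every preimage of $c$ occurs equally often. On the other side, $\Theta$ is empty or a torsor under $\H^0(\Gamma,\widehat{A/N})$, which is the dual of $\H^2(\Gamma,A/N)$. There are three possibilities.
\begin{itemize}
\item If $\Theta$ is empty, then by duality $\psi_*$ is nonzero on the kernel of $\H^2(\Gamma,N)\to\H^2(\Gamma,A)$. Both sides of \eqref{eq:Fibre} vanish.
\item If $c$ is nonzero in $\H^2(\Gamma,A/N)$, the left sum is empty and the right sum vanishes by orthogonality.
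\item Otherwise, $o_\psi(s)=\theta_*c$ for all $s$ and $\theta$, and \eqref{eq:Fibre} follows from \eqref{eq:Cocycles} for $M=A/N$.
\end{itemize}

Now sum \eqref{eq:Fibre} over $\bar s$ and exchange the summations. For $\theta\in\widehat A$ extending $\psi$, let $\Ecal_\theta$ be its stabilizer and put $E_\theta:=E\cap\Ecal_\theta$. The sections $\bar s$ that fix $\theta$ are the sections of $\Ecal_\theta/A$. There are none unless $\Ecal_\theta$ surjects onto $\Gamma$, that is, unless the $E$-orbit of $\theta$ is $\Ecal$-stable. The $[E:E_\theta]$ members of such an orbit contribute equally. We obtain
\begin{equation}\label{eq:Recursion}
\Sigma(\Ecal,N,\psi)=\sum_\theta\,[E:E_\theta]^{-d}\;\Sigma(\Ecal_\theta,A,\theta),
\end{equation}
where $\theta$ runs over representatives of the $\Ecal$-stable orbits above $\psi$.

The Clifford correspondence is $\Ecal_\theta$-equivariant, and $\Ecal=E\Ecal_\theta$. Hence induction of characters gives a bijection $\coprod_\theta\Irr(\Ecal_\theta\mid\theta)\to\Irr(\Ecal\mid\psi)$, which multiplies degrees by $[E:E_\theta]$. Linear characters of $E$ arise only when $E_\theta=E$, in which case $\Ecal_\theta=\Ecal$ and the classes $o_\chi$ are unchanged. The lemma follows from \eqref{eq:Recursion} and the induction hypothesis.

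\medskip
{\em Case 2: $E\neq N$ and there is no such subgroup.} Then $N$ is the center of $E$. The second center $Z_2(E)$ commutes with $E'$, so $Z_2(E)\cap E'N$ is abelian, and thus equal to $N$. The normal subgroup $E'N/N$ of the $p$-group $E/N$ therefore meets the center trivially, and so is trivial. It follows that $Q:=E/N$ is abelian, with nondegenerate commutator pairing $Q\times Q\to N$. There is exactly one irreducible character of $E$ above $\psi$. It is invariant and has degree $|Q|^{1/2}$. We have to show that $|\Sigma(\Ecal,N,\psi)|\le|Q|^{-d/2}$.

We may assume that $\Ecal/N$ has a section $s_0$. Since $N$ is central in $E$, it defines an action of $\Gamma$ on $E$. The sections are the $zs_0$ with $z\in\Z^1(\Gamma,Q)$, and $o_\psi(zs_0)=o_\psi(s_0)+q(z)$. Here $q(z)$ is the class of the cocycle $\psi(\tilde z_\sigma\cdot{}^\sigma\tilde z_\tau\cdot\tilde z_{\sigma\tau}^{-1})$, for any continuous lift $\tilde z\colon\Gamma\to E$ of $z$. Lifting $z+z'$ to $\tilde z\tilde z'$ gives the identity (cf.\ \cite{Zar})
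\[
q(z+z')=q(z)+q(z')+z'\cup z,
\]
where the cup-product comes from the commutator pairing and $\psi$. This pairing identifies $Q$ with $\widehat Q$. By local duality, the cup-product on $\Z^1(\Gamma,Q)$ has radical $\B^1(\Gamma,Q)$, and $|\H^0(\Gamma,Q)|=|\H^2(\Gamma,Q)|$. Using \eqref{eq:Cocycles}, we find
\[
\Bigl|\sum_z\ebf(q(z))\Bigr|^2=\sum_{z'}\ebf(q(z'))\sum_z\ebf(z'\cup z)\le|\B^1(\Gamma,Q)|\cdot|\Z^1(\Gamma,Q)|=|Q|^{d+2}.
\]
Taking square roots and dividing by $|Q|^{d+1}$ gives the required bound.
\end{proof}

\subsection{Counting invariant characters}

Let $n_j$ be the number of invariant irreducible characters of $E$ of degree $p^j$. In our application, $E$ is a central extension of the stabilizer $F$ and may be much larger than $F$. The next lemma bounds $n_j/n_0$ in terms of $|F|$ alone. Its hypothesis on commuting elements will come from unramifiedness.

\begin{lemm}\label{lemm:Characters}
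Let $C\subseteq E'$ be central in $E$ and normal in $\Ecal$, and put $F:=E/C$. Assume that two elements of $E$ commute whenever their images in $F$ do. Then $n_j\le n_0\,(|F|/2)^j$ for all $j\ge1$.
\end{lemm}
\begin{proof}
The $\Gamma$-module $\widehat E=\widehat F$ acts by multiplication on the irreducible characters of $E$, and $n_0=|\widehat F^{\,\Gamma}|$. For a subgroup $H\supseteq C$ of $E$, write $\bar H:=H/C$.

\medskip
{\em Step 1. Let $H_1\subseteq E$ have index $p$. The irreducible characters of degree $p^j$ induced from $H_1$ lie in at most $|F'|\,(|F|/2)^{j-1}$ orbits of $\widehat F$.}

Since $p$-groups are monomial, such a character is induced from a linear character $\theta$ of the last term of a chain
\[
E=H_0\supset H_1\supset\dots\supset H_j,\qquad[H_i:H_{i+1}]=p.
\]
Irreducibility forces $H_j$ to contain the center of $E$, hence $C$. A linear character of $H_j$ that is trivial on $H_j\cap E'$ extends to $E$. So the orbit is determined by the chain and by the restriction of $\theta$ to $H_j\cap E'$. A given chain therefore accounts for at most $[E':H_j']=\prod_{i<j}[H_i':H_{i+1}']$ orbits.

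Pick $h\in H_i\setminus H_{i+1}$. In $H_i/H_{i+1}'$, the subgroup $H_{i+1}/H_{i+1}'$ is abelian and normal, and $h$ generates the quotient. So every element of $H_i'/H_{i+1}'$ is represented by a commutator $[h,g]$ with $g\in H_{i+1}$. Thus $[H_i':H_{i+1}']$ is at most the index of the centralizer of $h$ in $H_i$. By hypothesis, this is the size of the conjugacy class of $hC$ in $\bar H_i$, which is at most $|\bar H_i'|$. A chain thus accounts for at most $\prod_{i<j}|\bar H_i'|$ orbits.

Given $H_i$, there are at most $|\bar H_i^{\ab}|$ choices for $H_{i+1}$. Moreover, $|\bar H_i^{\ab}|\cdot|\bar H_i'|=|\bar H_i|\le|F|/2$ for $i\ge1$. Summing successively over $H_j,\dots,H_2$ completes Step 1.

\medskip
{\em Step 2.} Let $\chi$ be an invariant irreducible character of degree $p^j$, and let $T\subseteq\widehat F$ be its stabilizer. This is a $\Gamma$-submodule, and it is nonzero because $\chi$ is induced from a subgroup of index $p$. So $T$ contains a simple submodule $S$. For each simple submodule $S$ of $\widehat F$, fix a nontrivial element $\lambda_S\in S$; it has order $p$. If $S\subseteq T$, then $\lambda_S\chi=\chi$, so $\chi$ is induced from $\Ker\lambda_S$. Step 1 thus bounds the number of orbits attached to each $S$.

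The orbit of $\chi$ contains exactly $|(\widehat F/T)^\Gamma|$ invariant characters. Let $m$ be the number of composition factors of $\widehat F$ on which $\Gamma$ acts trivially.
\begin{itemize}
\item There are at most $n_0-1$ simple submodules $S$ with trivial action. If $T$ contains one of them, then $|(\widehat F/T)^\Gamma|\le p^{m-1}\le|\widehat F|/2$.
\item The other simple submodules generate a module with no trivial composition factor, which has order at most $|\widehat F|p^{-m}$. Each of them has at least two nonzero elements, so there are at most $|\widehat F|p^{-m}/2$ of them. For these we use $|(\widehat F/T)^\Gamma|\le p^m$.
\end{itemize}
Adding up, we get
\[
n_j\le\Bigl((n_0-1)\frac{|\widehat F|}2+\frac{|\widehat F|}2\Bigr)\,|F'|\,\Bigl(\frac{|F|}2\Bigr)^{j-1}=n_0\Bigl(\frac{|F|}2\Bigr)^j.\qedhere
\]
\end{proof}

\subsection{Evaluation at local points}

\begin{prop}\label{prop:Surjective}
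Let $\Pi$ be a split extension of $\Gamma$ by a $p$-group $F$ with $|F|\le p^d$. Let $B\subseteq\H^2(\Pi,\bar K^\times)$ be a subgroup that restriction to $F$ maps injectively into $\B_0(F)$. Then, for every homomorphism $\varphi\colon B\to\Br(K)$, there is a section $s$ of $\Pi$ such that $s^*\Acal=\varphi(\Acal)$ for all $\Acal\in B$.
\end{prop}
\begin{proof}
Write the finite $p$-group $B$ as a direct sum of cyclic groups, with generators $\Acal_i$ of orders $q_i$. By the Kummer sequence, $\Acal_i$ lifts to $\H^2(\Pi,\mu_{q_i})$. These lifts define an extension $\Ecal$ of $\Pi$ by $C:=\prod_i\mu_{q_i}$. Let $E\subseteq\Ecal$ be the preimage of $F$, in which $C$ is central. Every $\psi\in\widehat C$ is invariant, and $\psi\mapsto\Acal_\psi:=\psi_*[\Ecal]$ is an isomorphism $\widehat C\cong B$. By definition, $o_\psi(s)=s^*\Acal_\psi$.

If $\psi\neq1$, then $\Acal_\psi|_F\neq0$, so $\psi$ does not extend to a linear character of $E$. Hence $C\subseteq E'$. Next, suppose that $g,h\in E$ commute modulo $C$. Every $\Acal_\psi$ vanishes on the abelian subgroup of $F$ generated by their images. So $\psi([g,h])=1$ for all $\psi$, and $g,h$ commute. Lemma~\ref{lemm:Characters} therefore applies. As only finitely many $n_j$ are nonzero and $|F|\le p^d$, it gives
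\begin{equation}\label{eq:Small}
\sum_{j\ge1}n_jp^{-jd}<n_0\sum_{j\ge1}2^{-j}=n_0.
\end{equation}

By orthogonality, the number of sections with the required property is
\[
\frac{|F|^{d+1}}{|B|}\sum_{\psi\in\widehat C}\ebf(-\varphi(\Acal_\psi))\,\Sigma(\Ecal,C,\psi).
\]
Every invariant linear character $\chi$ of $E$ lies above $\psi=1$. It satisfies $o_\chi=0$, because $\Ecal/\Ker\chi$ is a quotient of the split extension $\Pi$. By Lemma~\ref{lemm:Sum}, the sum over $\psi$ differs from $n_0$ by at most $\sum_{j\ge1}n_jp^{-jd}$. It is nonzero by \eqref{eq:Small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lower}]
Suppose that, for every prime $p$, the Sylow $p$-subgroup $F_p$ of $F$ has order at most $p^{\delta_p(k)}$. Since $\Br_{\nr,1}(X)=\Br_0(X)$, the group $B:=\Br_{\nr}(X)/\Br_0(X)$ embeds in $\B_0(F)$. Choose a family $(P_v)$ of local points, and let $\varphi\colon B\to\Qbf/\Zbf$ be the homomorphism that it defines through the Brauer--Manin pairing.

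Let $p$ divide $|F|$. Choose $v\mid p$ such that $K:=k_v$ has degree $\delta_p(k)$, and put $s:=s_{P_v}$. The subgroup $F_p$ is characteristic in $F$, so $\Pi_p:=F_p\cdot s(\Gamma_K)\subseteq\Pi_K$ is a split extension of $\Gamma_K$ by $F_p$. Consider the homomorphism
\[
\rho\colon B\longrightarrow\H^2(\Pi_p,\bar K^\times),\qquad\Acal\longmapsto(\Acal-\Acal(P_v))|_{\Pi_p}.
\]
Its values vanish on the subgroup $s(\Gamma_K)$, whose index is a power of $p$. By restriction and corestriction, $\rho$ kills the prime-to-$p$ part of $B$. By the same argument for $F_p\subseteq F$, restriction embeds $B\{p\}$ in $\B_0(F_p)$. So Proposition~\ref{prop:Surjective} applies to $\rho(B)\cong B\{p\}$. With (F2) and (F3), it yields a point $P_v'\in X(K)$ such that
\[
\inv_v\Acal(P_v')-\inv_v\Acal(P_v)=\begin{cases}-\varphi(\Acal)&\text{if }\Acal\in B\{p\},\\0&\text{if $\Acal\in B$ has order prime to $p$.}\end{cases}
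\]
Replace $P_v$ by $P_v'$, and do this for each prime dividing $|F|$. The places involved are distinct, and $B$ is killed by $|F|$. The new family is therefore orthogonal to $\Br_{\nr}(X)$, which contradicts the assumption on $X$.
\end{proof}

\end{document}
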